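# Certifying the Marginal Likelihood of Attractive Latent Gaussian Models via Expectation Propagation

Claude

*Autonomous unpublished manuscript*

## Abstract

Expectation propagation (EP) is a standard way to approximate the marginal likelihood of a latent Gaussian model. Whether its approximation is a lower bound has been a longstanding question. We prove that it is when the prior precision matrix has nonpositive off-diagonal entries and the log-concave likelihood factors are all skewed in the same direction. The result holds at every EP fixed point, in every dimension, and at any strength of dependence. It follows from a variational inequality that is valid without convergence and improves on the Gaussian evidence lower bound. The class includes Poisson models with nested or spatial random effects, stochastic volatility models, and orthant probabilities. We show that both conditions are necessary for a general guarantee. In particular, the bound can fail in zero-mean probit Gaussian process classification. The method also establishes the lower bound for centered boxes and for zero-field ferromagnetic Ising models.

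## 1. Introduction

Hierarchical models often link non-Gaussian outcomes through correlated Gaussian effects. Choosing among such models, or estimating their variance components, requires the marginal likelihood, also called the evidence. This integral is rarely available in closed form. Variational inference replaces it with a lower bound (Challis & Barber, 2013), so the direction of the error is known even when its size is not.

Expectation propagation (Minka, 2001; Opper & Winther, 2005) instead matches means and variances one likelihood factor at a time. In Gaussian process classification, its evidence agrees closely with Monte Carlo benchmarks (Kuss & Rasmussen, 2005; Nickisch & Rasmussen, 2008). This accuracy has raised the question of whether EP is itself a lower bound for log-concave likelihoods.

Earlier work describes the error without fixing its sign. Opper et al. (2013) expand it in higher cumulants. Cunningham et al. (2011) report numerical errors in both directions for Gaussian probabilities of polyhedra. Dehaene and Barthelmé (2015) bound the errors in the mean and variance of a scalar parameter. For belief propagation, the corresponding question has an answer: Ruozzi (2012) proved the conjecture of Sudderth et al. (2007) that the Bethe approximation is a lower bound in attractive binary models. To our knowledge, no comparable theorem is available for EP. We provide one and show that its conditions are sharp.

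### 1.1 Motivating Application: Counts at Related Sites

Suppose that clinics record event counts, with $Y_a$ Poisson with mean $E_a\exp(x_{i(a)})$. Here $E_a$ is a known exposure and $x_i$ is the log rate at clinic $i$. A Gaussian prior pools clinics within regions or across neighboring areas. When counts are small, the likelihood factors are skewed and large-sample arguments give little guidance. They are, however, all skewed in the same direction, whatever counts are observed. We show that this determines the sign of the EP error.

### 1.2 Current Challenges

The first challenge is that EP does not evaluate the entropy of any joint distribution. It combines a multivariate Gaussian with univariate laws that agree with it in only two moments. Jensen's inequality therefore gives no bound.

The second is that attraction is insufficient. Multiplying an attractive Gaussian density by univariate factors always gives a log-supermodular function, yet we exhibit such models in which EP overestimates the evidence. A proof must use the shape of the factors, which plays no role in Ruozzi's theorem.

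### 1.3 Significance and Contributions

*Theoretically*, (1) we prove the lower bound for attractive priors with commonly skewed factors, and for two symmetric classes. The inequality holds at every feasible point of the EP objective. (2) We characterize the priors for which the bound holds for all right-skewed factors. We also characterize the smooth log-concave factors for which it holds under all attractive priors.

*For applications*, (3) we show that the usual EP output is a guaranteed lower bound in hierarchical count models, and we derive explicit bounds on Gaussian probabilities.

## 2. The EP Evidence: Target and Model

Let $g$ be a Gaussian density on $\mathbb R^n$ with positive definite precision matrix $L$. Each factor $t_a$, $a=1,\dots,M$, is a log-concave function of one coordinate $x_{i(a)}$. A coordinate may carry several factors or none. We write $D$ for Kullback–Leibler divergence, $H$ for differential entropy, and $\phi,\Phi$ for the standard normal density and distribution function.

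### 2.1 The Target

The evidence is
$$Z=\int g(x)\prod_a t_a(x_{i(a)})\,dx .$$
EP replaces each $t_a$ by $\tilde t_a$, the exponential of a polynomial of degree at most two, so that $q=Z_q^{-1}g\prod_a\tilde t_a$ is a Gaussian density. Let $q_i=\mathcal N(m_i,v_i)$ be its marginals. The tilted densities are $p_a=z_a^{-1}q_{i(a)}t_a/\tilde t_a$, with normalizing constants $z_a$. At a *fixed point*, each $p_a$ has the mean and variance of $q_{i(a)}$, and EP reports
$$Z_{\rm EP}=Z_q\prod_a z_a .$$

More generally, call $(q,p)$ *feasible* if $q$ is any nondegenerate Gaussian and each $p_a$ is any density with the mean and variance of $q_{i(a)}$. Define
$$\mathcal F(q,p)=-D(q\|g)+\sum_a\Delta_a,\qquad \Delta_a=\mathbb E_{p_a}\log t_a-D(p_a\|q_{i(a)}). \tag{1}$$
The following identities are standard (Opper & Winther, 2005; Opper et al., 2013). All proofs are in the Appendix.

**Lemma 1 (Fixed-point identities).** *At a fixed point,*
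$$\log Z_{\rm EP}=\mathcal F(q,p),\qquad \frac{Z}{Z_{\rm EP}}=\mathbb E_q\prod_a\frac{p_a(x_{i(a)})}{q_{i(a)}(x_{i(a)})}. \tag{2}$$

### 2.2 Conditions on the Model

The prior is *attractive* if $L_{ij}\le0$ for all $i\ne j$. We call $\ell=(\log t)'$ the score of a factor $t$, and distinguish three shapes.

- A factor is *right-skewed* if it is positive exactly on $(c,\infty)$, for some $c\ge-\infty$, and its score exists and is nonincreasing and convex there.
- A factor is *left-skewed* if $t(-x)$ is right-skewed.
- A factor is *flat-topped* if it is even, is positive exactly on $(-c,c)$ for some $0<c\le\infty$, and has a continuous score that is nonincreasing and concave on $[0,c)$.

### 2.3 Interpreting the Conditions

Attraction says that all partial correlations are nonnegative. It holds for first-order autoregressions with a nonnegative coefficient and for proper conditional autoregressions with nonnegative weights. It also holds for nested random intercepts, where each effect is normal around its parent.

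For a smooth positive log-concave factor, right skewness means $(\log t)'''\ge0$. The table gives examples. Convexity of the probit score is due to Sampford (1953).

| Model | Factor | Shape |
|---|---|---|
| Poisson count, or right-censored exponential time | $\exp(yx-Ee^{x})$ | left-skewed |
| Stochastic volatility | $\exp(-x/2-y^2e^{-x}/2)$ | right-skewed |
| Probit success | $\Phi(x)$ | right-skewed |
| One-sided constraint | $\mathbf 1\{x>c\}$ | right-skewed |
| Two-sided constraint | $\mathbf 1\{-c<x<c\}$ | flat-topped |

## 3. Our Main Results: Lower Bounds on the Evidence

### 3.1 Models with Skewed Factors

**Theorem 1 (EP is a lower bound).** *Suppose that $g$ is attractive and that the factors are all right-skewed or all left-skewed. Then*
$$\log Z\ \ge\ \mathcal F(q,p)\quad\text{for every feasible }(q,p). \tag{3}$$
*In particular, $Z_{\rm EP}\le Z$ at every fixed point.*

The choice $p_a=q_{i(a)}$ gives the Gaussian evidence lower bound. If that bound is finite and some $\log t_a$ is not a polynomial of degree at most two, (3) strictly improves it. Indeed, take a bounded $f$ that is orthogonal to $1,x,x^2$ under $q_{i(a)}$ and positively correlated with $\log t_a$. Setting $p_a=(1+\varepsilon f)q_{i(a)}$ gains order $\varepsilon$ at a divergence cost of order $\varepsilon^2$.

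### 3.2 Models with Symmetric Factors

**Theorem 2 (Flat-topped factors).** *Suppose that $g$ is attractive with mean zero and that all factors are flat-topped. Then (3) holds whenever $q$ has mean zero. In particular, $Z_{\rm EP}\le Z$ at every centered fixed point.*

The Ising model has factors $\rho_0=\frac12(\delta_{-1}+\delta_1)$ and Gaussian term $\exp(x^TJx/2)$. At a centered fixed point, $q$ has covariance $C=(\operatorname{diag}(\lambda)-J)^{-1}$ with unit diagonal. Substitution gives $\log Z_{\rm EP}=\frac12\operatorname{tr}(JC)+\frac12\log\det C$.

**Theorem 3 (Ferromagnetic Ising models).** *Let $J$ be symmetric with zero diagonal and nonnegative entries. For every positive definite $C$ with unit diagonal,*
$$\log\Big(2^{-n}\sum_{x\in\{-1,1\}^n}e^{x^TJx/2}\Big)\ \ge\ \tfrac12\operatorname{tr}(JC)+\tfrac12\log\det C. \tag{4}$$

The right side is concave in $C$, so the best bound is the value of a convex program.

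### 3.3 Necessity of the Conditions

**Theorem 4 (Sharpness).**

*(a) Fix a prior $g$. The inequality $Z_{\rm EP}\le Z$ holds at all fixed points, for all finite collections of right-skewed factors, if and only if $g$ is attractive.*

*(b) Let $n\ge2$ and fix one positive, log-concave, $C^3$ factor per coordinate, none with $(\log t_i)'''\equiv0$. The inequality holds at all fixed points, for all attractive priors, if and only if the factors are all right-skewed or all left-skewed.*

*(c) For $t_1(x)=\Phi(x)$ and $t_2(x)=\Phi(-x)$, some zero-mean prior with equal variances and positive correlation has a fixed point with $Z_{\rm EP}>Z$.*

Part (c) is Gaussian process classification with two opposite labels. Independent copies make $Z_{\rm EP}/Z$ exponentially large in $n$. Log-concavity alone thus gives no lower bound.

### 3.4 Adding One Factor at a Time

The proof follows the pattern of the capacity induction that Gurvits (2008) introduced for permanents, which Straszak and Vishnoi (2019) connected with the Bethe approximation. Our capacity constrains two moments. Given $m$ and $v>0$, define the *tilts*
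$$e(x)=\exp\Big\{\nu(x-m)-\frac\tau2\big[(x-m)^2-v\big]\Big\},\qquad \nu\in\mathbb R,\ \tau\ge0,$$
and put $\operatorname{cap}(w)=\inf_e\int we$.

Let $\mathcal R$ and $\mathcal S$ contain, respectively, the right-skewed and the flat-topped factors that are positive on $\mathbb R$ and have Lipschitz scores. When working in $\mathcal S$, we take $m=\nu=0$. Each class contains its tilts and is closed under products and positive powers.

**Lemma 2 (Marginals keep their shape).** *Let $g$ be attractive and $w_1,\dots,w_n\in\mathcal R$. Every one-coordinate marginal $h$ of $g\prod_iw_i(x_i)$ belongs to $\mathcal R$ and satisfies $h(y)\le Ae^{-\varepsilon y^2}$ for some $A,\varepsilon>0$. The same holds for $\mathcal S$ if $g$ has mean zero.*

**Lemma 3 (Effect of one factor).** *Let $h,t$ both belong to $\mathcal R$ or both to $\mathcal S$, with $h(y)\le Ae^{-\varepsilon y^2}$. For every density $p$ with mean $m$ and variance $v$,*
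$$\log\operatorname{cap}(ht)\ \ge\ \log\operatorname{cap}(h)+\mathbb E_p\log t-D\big(p\,\|\,\mathcal N(m,v)\big). \tag{5}$$

Lemma 2 is an inequality of the type proved by Griffiths et al. (1970), and its symmetric case follows from Ellis et al. (1976). Lemma 3 uses sign counting in the manner of Karlin and Novikoff (1963). It is a two-moment relative of the correlation inequality for matched centroids of Szarek and Werner (1999).

## 4. Applications

### 4.1 Hierarchical Count Models

Return to Section 1.1, and let $\omega$ collect the regression coefficients and variance components. Covariates change the exposures but leave every factor left-skewed. With any attractive prior, Theorem 1 gives $Z_{\rm EP}(\omega)\le Z(\omega)$ for every data set. This holds whether EP processes individual records or clinic totals. Selecting $\omega$ by the EP evidence therefore maximizes a valid lower bound, and integrating over a hyperprior preserves the inequality.

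### 4.2 Gaussian Probabilities

For indicator factors, the Gaussian evidence lower bound is $-\infty$, but (3) remains informative. Let $X\sim g$ be attractive. Choosing each $p_i$ to be a shifted exponential density gives
$$\log P(X_i>c_i\text{ for all }i)\ \ge\ -D(q\|g)-\frac n2\log\frac{2\pi}{e}$$
for every Gaussian $q$ with $m_i=c_i+\sqrt{v_i}$. If $X$ has mean zero, uniform densities in Theorem 2 give
$$\log P(|X_i|<c_i\text{ for all }i)\ \ge\ -D(q\|g)-\frac n2\log\frac{\pi e}{6}$$
for every centered Gaussian $q$ with $v_i=c_i^2/3$.

## 5. Discussion

Under an attractive prior, a common direction of skewness turns the EP objective into a variational lower bound. The guarantee needs no large-sample or weak-dependence assumption, and Theorem 4 shows that neither condition can be dropped.

The results have limits. They determine the sign of the error but not its size, and they do not address convergence of the EP iteration. Theorem 4 concerns guarantees over whole classes, so a particular model outside them may still satisfy the inequality. Boxes that are not centered at the prior mean, and standard EP for Ising models with external fields, are not covered.

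## Appendix: Proofs and Derivations

We repeatedly use Jensen's inequality in the form
$$\log\int w\ \ge\ \mathbb E_\pi\log w+H(\pi), \tag{6}$$
with equality for the density $\pi\propto w$. Members of $\mathcal R$ and $\mathcal S$ are bounded above by exponentials, and their logarithms are $O(1+x^2)$.

**Proof of Lemma 1.** The definitions give
$$\log Z_q=-D(q\|g)+\sum_a\mathbb E_q\log\tilde t_a,\qquad \log z_a=\Delta_a-\mathbb E_{p_a}\log\tilde t_a.$$
Moment matching cancels the terms in $\log\tilde t_a$. For the second identity, integrate $g\prod_at_a=Z_{\rm EP}\,q\prod_a(p_a/q_{i(a)})$. ∎

**Proof of Lemma 2.** The Gaussian upper bound follows from the exponential bounds on the $w_i$. Write $g\propto\exp(-x^TLx/2+b^Tx)$ and consider coordinate $r$. Let $x'$ collect the other coordinates, and put $\beta_j=-L_{rj}\ge0$ for $j\neq r$. Then
$$h(y)\propto w_r(y)\,e^{-L_{rr}y^2/2+b_ry}\,\Lambda(y),\qquad \Lambda(y)=\int e^{y\beta^Tx'-V(x')}dx',$$
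where $V$ is strongly convex and, with $\ell_j$ the score of $w_j$,
$$-\partial_jV(x')=\ell_j(x_j)+b_j-\sum_{l\ne r}L_{jl}x_l .$$

Marginals of log-concave functions are log-concave (Prékopa, 1973), so the score of $h$ is nonincreasing. Since $\log\Lambda$ is smooth and convex, this score is also the sum of a Lipschitz function and a nondecreasing function. It is therefore Lipschitz. It remains to determine the shape of
$$(\log\Lambda)'(y)=\sum_{j\ne r}\beta_j\,\mathbb E_yx_j,$$
where $\mathbb E_y$ refers to the density proportional to the integrand of $\Lambda(y)$.

*The class $\mathcal R$.* This density is stationary for the diffusion
$$dX_s=\{y\beta-\nabla V(X_s)\}\,ds+\sqrt2\,dB_s .$$
Start the diffusion at zero. Its Euler step of size $\delta$ is
$$x'\mapsto x'-\delta\nabla V(x')+\delta y\beta+\sqrt{2\delta}\,\xi,$$
with $\xi$ standard normal. Choose $\delta$ so that $\delta(L_{jj}+\operatorname{Lip}\ell_j)\le1$ for all $j$. Each component of the step is then convex in $x'$ and nondecreasing in every coordinate of $x'$, and $y$ enters through an added linear term. By induction, for fixed noise, every coordinate of every iterate is convex in $y$. The same is true of its expectation.

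The drift is globally Lipschitz, so at each fixed time the scheme converges in mean square as $\delta\to0$. By strong convexity, the diffusion approaches a stationary solution driven by the same Brownian motion exponentially fast. Thus $\mathbb E_yx_j$ is a pointwise limit of convex functions of $y$. The score of $h$ is convex, and $h\in\mathcal R$.

*The class $\mathcal S$.* Here $b=0$ and $h$ is even. We use the following result of Ellis et al. (1976). Let each $U_j$ be even and $C^1$, with $U_j'$ convex on $[0,\infty)$ and $U_j(x)/x^2\to\infty$. If all $J_{jl},\eta_j\ge0$, then all third cumulants are nonpositive under the density proportional to
$$\exp\Big\{\sum_{j<l}J_{jl}x_jx_l+\sum_j\eta_jx_j-\sum_jU_j(x_j)\Big\}.$$
Apply this with $J_{jl}=-L_{jl}$, $\eta=y\beta$, and $U_j=L_{jj}x^2/2-\log w_j+\epsilon x^4$. Letting $\epsilon\downarrow0$ by dominated convergence gives $(\log\Lambda)'''\le0$ on $[0,\infty)$. Hence $h\in\mathcal S$. ∎

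**Proof of Lemma 3.** Translate so that $m=0$, and put $\psi=\log h$. For $s>0$ and $j\in\{0,1\}$, let
$$u_j(s)=\log\operatorname{cap}(h^st^j).$$
We show that $u_1-u_0$ is nondecreasing and then let $s\downarrow0$.

*Step 1: The minimizing tilts.* The integral $\int h^st^je$ is smooth in $(\nu,\tau)$ on a neighborhood of $\{\tau\ge0\}$. It tends to infinity as $|\nu|+\tau\to\infty$. To see this, restrict it to $\sqrt v/4\le|x|\le\sqrt v/2$ with $\nu x\ge0$. A minimizer $(\nu_j,\tau_j)$ therefore exists.

Let $\pi_j$ be the normalized minimizing integrand. It is positive and has Gaussian tails. The first-order conditions say that $\pi_j$ has mean zero and variance at most $v$, with equality if $\tau_j>0$. Thus $\mathbb E_{\pi_j}\log e=0$ for the minimizing tilt.

Any density $\pi$ with mean zero and variance at most $v$ satisfies $\mathbb E_\pi\log e\ge0$ for every tilt. By (6),
$$u_j(s)\ \ge\ s\,\mathbb E_\pi\psi+j\,\mathbb E_\pi\log t+H(\pi), \tag{7}$$
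with equality for $\pi=\pi_j$. So $u_j$ is finite and convex on $(0,\infty)$, and $\mathbb E_{\pi_j}\psi$ is a subgradient at $s$. Monotonicity of $u_1-u_0$ will follow from
$$\mathbb E_{\pi_1}\psi\ \ge\ \mathbb E_{\pi_0}\psi. \tag{8}$$
Note that
$$\chi:=\log(\pi_1/\pi_0)=\log t+(\nu_1-\nu_0)x-\tfrac12(\tau_1-\tau_0)x^2+\text{constant}.$$

*Step 2: Inequality (8) in $\mathcal R$.* Let $\sigma_0=\pi_1-\pi_0$ and $\sigma_{k+1}(x)=\int_{-\infty}^x\sigma_k$. The two densities have equal mass and mean, so $\sigma_1$ and $\sigma_2$ vanish rapidly at both ends of the line. Integration by parts gives
$$\int\psi\,\sigma_0=\int\psi''\sigma_2,\qquad \sigma_3(\infty)=\tfrac12\int x^2\sigma_0 .$$
The function $-\psi''$ is bounded, nonnegative, and nonincreasing. Almost everywhere, it is therefore a nonnegative mixture of indicators of intervals $(-\infty,c)$ with $c\le\infty$. It suffices to prove $\sigma_3\le0$.

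Suppose first that $\tau_0=0$, so that $\chi$ is concave. If $\sigma_2$ were positive somewhere, $\sigma_1$ would take the strict signs $+,-$ from left to right. Then $\sigma_0$, and hence $\chi$, would take the signs $+,-,+$, contradicting concavity. Thus $\sigma_2\le0$ and $\sigma_3\le0$.

Suppose next that $\tau_0>0$. Then $\pi_0$ has variance $v$, so $\sigma_3(\infty)\le0$. If $\sigma_3$ were positive somewhere, successive applications of the mean value theorem would produce the sign sequences
$$\sigma_2:\ +,-\qquad\quad \sigma_1:\ +,-,+\qquad\quad \sigma_0\text{ and }\chi:\ +,-,+,-\qquad\quad \chi':\ -,+,- .$$
The last is impossible because $\chi'$ is convex. This proves (8).

*Step 3: Inequality (8) in $\mathcal S$.* Work with $z=x^2$. A score $\ell$ that is concave on $[0,\infty)$ and vanishes at zero has $\ell(x)/x$ nonincreasing. Hence $\psi$ and $\chi$ are concave in $z$, and $-d\psi/dz$ is bounded, nonnegative, and nondecreasing.

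Now let $\sigma_0$ be the difference of the densities of $z$ under $\pi_1$ and $\pi_0$, and put $\sigma_{k+1}(z)=\int_z^\infty\sigma_k$. Since $\int\psi\,\sigma_0=\int(d\psi/dz)\,\sigma_1$, it suffices to prove $\sigma_2\le0$.

We have $\sigma_2(0)=\mathbb E_{\pi_1}z-\mathbb E_{\pi_0}z\le0$. For $\tau_0>0$ this follows from Step 1, and for $\tau_0=0$ it holds because $\chi$ is nonincreasing in $z$. If $\sigma_2$ were positive somewhere, $\sigma_1$ would take the signs $-,+$. As $\sigma_1$ vanishes at $0$ and $\infty$, both $\sigma_0=-\sigma_1'$ and $\chi$ would take the signs $+,-,+$. This contradicts concavity.

*Step 4: The limit.* Taking $\pi=p$ in (7) gives
$$\liminf_{s\downarrow0}u_1(s)\ge\mathbb E_p\log t+H(p).$$
The tilt with $\nu=0$ and $\tau=1/v$ gives $u_0(s)\le s\log A+\frac12\log(2\pi ev)$. Therefore
$$u_1(1)-u_0(1)\ \ge\ \mathbb E_p\log t+H(p)-\tfrac12\log(2\pi ev),$$
which is (5). ∎

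**Proof of Theorems 1 and 2.** Reflection of all coordinates reduces left-skewed factors to right-skewed ones. Fix a feasible $(q,p)$, with $q$ centered in the case of Theorem 2. We may assume that every $\Delta_a$ is finite.

Suppose first that the factors all lie in $\mathcal R$ or all in $\mathcal S$. For a function $W$ on $\mathbb R^n$, define
$$\operatorname{Cap}(W)=\inf_{e_1,\dots,e_n}\int W(x)\prod_ie_i(x_i)\,dx,$$
where $e_i$ ranges over the tilts for $(m_i,v_i)$. Put $W_k=g\prod_{a\le k}t_a$.

Let $r=i(k)$ and fix the tilts $e_i$ for $i\ne r$. Let $h$ be the marginal of $W_{k-1}\prod_{i\ne r}e_i$ in coordinate $r$. Lemmas 2 and 3 give
$$\operatorname{cap}(ht_k)\ \ge\ \exp(\Delta_k)\operatorname{cap}(h)\ \ge\ \exp(\Delta_k)\operatorname{Cap}(W_{k-1}).$$
Taking the infimum over the fixed tilts yields $\operatorname{Cap}(W_k)\ge\exp(\Delta_k)\operatorname{Cap}(W_{k-1})$.

The constant function one is a tilt, so $Z\ge\operatorname{Cap}(W_M)$. Every tilt satisfies $\mathbb E_q\log e_i=0$, so (6) gives $\log\operatorname{Cap}(g)\ge-D(q\|g)$. Together these inequalities prove (3).

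For general factors, we construct $t^{(k)}\ge t$ in the appropriate class that converge to $t$ almost everywhere under a common exponential bound.

If $t$ is right-skewed, choose $c_k\downarrow c$ with $c_k>c$. Keep $t^{(k)}=t$ on $[c_k,\infty)$, and continue it to the left with score
$$\ell(c_k)+\ell'_+(c_k)(x-c_k)+k(c-x)_+ .$$
The resulting score is Lipschitz, convex, and nonincreasing. It is at most $\ell$ on $(c,c_k)$, so $t^{(k)}\ge t$. Moreover,
$$\log t^{(k)}(x)\le\log t(c_1)+\ell(c_1)(x-c_1)-\tfrac k2(c-x)_+^2 .$$
This gives both the common bound and convergence to zero for $x<c$.

If $t$ is flat-topped, choose $0<c_k\uparrow c$ with $c_k<c$. Keep $t^{(k)}=t$ on $[-c_k,c_k]$, and extend it evenly with score
$$\ell(c_k)+\ell'_-(c_k)(x-c_k)-k(x-c)_+,\qquad x>c_k.$$
Then $t^{(k)}\in\mathcal S$, $t\le t^{(k)}\le t(0)$, and $t^{(k)}\to t$ almost everywhere.

Replacing the factors by these approximations can only increase $\mathcal F(q,p)$, while the evidence converges to $Z$ by dominated convergence. This proves (3) in general. Lemma 1 gives the statements about fixed points. ∎

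**Proof of Theorem 3.** For $0\le r\le n$ and real $\lambda_{r+1},\dots,\lambda_n$, let
$$I_r(\lambda)=\int e^{x^TJx/2}\prod_{i\le r}\rho_0(dx_i)\prod_{i>r}\frac{e^{-\lambda_i(x_i^2-1)/2}}{\sqrt{2\pi e}}\,dx_i .$$
We prove by induction on $r$ that $\log I_r(\lambda)$ is at least the right side of (4) for every $\lambda$. The case $r=0$ is (6) with $\pi=\mathcal N(0,C)$, and the case $r=n$ is the theorem.

For the induction step, assume $I_r(\lambda)<\infty$. The block $B$ of $\operatorname{diag}(\lambda)-J$ on the indices above $r$ is then positive definite. Its off-diagonal entries are nonpositive, so $B^{-1}$ has nonnegative entries. Integrating out these coordinates leaves a constant multiple of $\exp(x^T\tilde Jx/2)$ on the first $r$ coordinates, where $\tilde J$ has nonnegative entries.

Fix $x_r=y$ and sum over the first $r-1$ spins, calling the result $h(y)$. This even function is a constant times $\exp(\tilde J_{rr}y^2/2)$ times a ferromagnetic Ising partition function with fields $y\tilde J_{jr}$. Griffiths et al. (1970) proved that all third field derivatives of the logarithm of such a partition function are nonpositive when the fields are nonnegative. Hence $(\log h)'$ is concave on $[0,\infty)$ and vanishes at zero, so $\log h$ is concave in $y^2$.

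The tangent at $y^2=1$ gives $h(y)\le h(1)e^{\beta(y^2-1)/2}$ for some $\beta$. With $\lambda_r=1+\beta$,
$$I_{r-1}(\lambda_r,\lambda)\ \le\ h(1)\int\frac{e^{-(y^2-1)/2}}{\sqrt{2\pi e}}\,dy=h(1)=I_r(\lambda).$$
The induction hypothesis completes the step. ∎

**Proof of Theorem 4.** Theorem 1 gives sufficiency in (a) and (b). For the remaining claims, we construct fixed points at which the leading cumulant correction of Opper et al. (2013) determines the sign of the error.

*A bivariate construction.* Given $t_1,t_2$, choose Gaussian densities $\kappa_i$ and let $p_i\propto\kappa_it_i$. Let $\gamma_i$ be the standardized third central moment of $p_i$, and let $q_i$ be the Gaussian with the same mean and variance as $p_i$. Let $q^\rho$ be the bivariate Gaussian with marginals $q_1,q_2$ and correlation $\rho$. Put
$$\tilde t_i=q_i/\kappa_i,\qquad g_\rho\propto q^\rho/(\tilde t_1\tilde t_2).$$
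Since $g_0=\kappa_1\kappa_2$, the prior $g_\rho$ is proper for small $|\rho|$. Its off-diagonal precision entry has the sign of $-\rho$. By construction, $(\tilde t_1,\tilde t_2)$ is a fixed point for this prior.

By (2), $Z/Z_{\rm EP}$ is the expectation of $q^\rho/(q_1q_2)$ under $p_1\otimes p_2$. In standardized coordinates, Mehler's formula shows that the $l$th derivative of this ratio at $\rho=0$ is $\mathrm{He}_l(z_1)\mathrm{He}_l(z_2)$, a product of Hermite polynomials. For $|\rho|\le\frac12$, its first four derivatives are bounded by a polynomial times $e^{|\rho|(z_1^2+z_2^2)}$. The $p_i$ have Gaussian tails, so Taylor's theorem gives
$$\frac Z{Z_{\rm EP}}=1+\frac{\gamma_1\gamma_2}{6}\rho^3+O(\rho^4). \tag{9}$$

*Part (c).* Take $\kappa_1=\mathcal N(u,1)$ and $\kappa_2=\mathcal N(-u,1)$. The densities $p_1,p_2$ are mirror images, with means $\pm m(u)$ and common variance $v(u)$. The linear term of $\log g_\rho$ is
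$$\Big\{u+\frac{\rho\,m(u)}{(1-\rho)v(u)}\Big\}(x_1-x_2).$$
By the implicit function theorem, it vanishes for some $u(\rho)\to0$, and the prior then has mean zero and equal variances.

At $u=0$, the density $p_1=2\phi\Phi$ has third central moment $(4-\pi)/(2\pi^{3/2})>0$. Thus $\gamma_1\gamma_2=-\gamma_1^2$ is negative and bounded away from zero for small $u$. The remainder in (9) is uniform in such $u$, so $Z<Z_{\rm EP}$ for small $\rho>0$.

*Part (b).* If the factors have no common direction of skewness, two distinct factors have third log-derivatives of opposite signs at some points. Label them $1$ and $2$. For such a factor and point $x_0$, let $T$ be the quadratic Taylor polynomial of $\log t$ at $x_0$, and choose
$$\kappa(x)\propto\exp\{-(x-x_0)^2/(2\epsilon^2)-T(x)\},$$
which is a proper Gaussian for small $\epsilon$.

Under $p\propto\kappa t$, the variable $z=(x-x_0)/\epsilon$ has density proportional to $\phi(z)e^{R(\epsilon z)}$, where $R(u)=(\log t-T)(x_0+u)$. We have $R(u)=(\log t)'''(x_0)u^3/6+o(u^3)$ near zero, and concavity gives $R(u)\le Au^2$ everywhere. For small $\epsilon$, it follows that $|e^{R(\epsilon z)}-1|\le A'\epsilon^3|z|^3e^{z^2/4}$. Dominated convergence in the first three moments gives
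$$\gamma=\epsilon^3(\log t)'''(x_0)+o(\epsilon^3).$$
We can therefore arrange $\gamma_1\gamma_2<0$, and (9) with small $\rho>0$ gives an attractive counterexample. Give any remaining coordinates independent Gaussian priors. EP is exact on them, so the ratio is unchanged.

*Part (a).* Suppose that $L_{12}>0$. For $j\ge3$, take $t_j=\tilde t_j=e^{-Kx^2/2}$. Integrating out these coordinates leaves a bivariate prior $\bar g$, whose off-diagonal precision $\bar L_{12}=L_{12}+O(1/K)$ is positive for large $K$. Fix such a $K$.

Apply the bivariate construction with $t_1=t_2=\Phi$, $\kappa_1=\kappa_2=\phi$, and small $\rho<0$. By (9), $Z<Z_{\rm EP}$. As $\rho\uparrow0$, the precision matrix of $g_\rho$ tends to the identity, and its off-diagonal entry $\beta_\rho$ is positive.

Put $\lambda=(\bar L_{12}/\beta_\rho)^{1/2}$, which tends to infinity. For small $|\rho|$,
$$g_\rho(\lambda x)\propto\bar g(x)\,k_1(x_1)\,k_2(x_2),$$
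where each $\log k_i$ is a concave quadratic. The factors $k_i(x)\Phi(\lambda x)$ are right-skewed. With approximations $k_i(x)\tilde t_i(\lambda x)$, they complete a fixed point for $g$ with the same ratio $Z/Z_{\rm EP}<1$. ∎
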